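# Sharp loss of memory for the Allen–Cahn equation with small noise in two and three dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the renormalised Allen–Cahn equation with space-time white noise of intensity $\varepsilon$, on a torus of any size in dimension $2$ or $3$. Profiles started in a bounded open subset of a basin of attraction contract at any rate below $2$. We show that the best exponent in the probability of failure is the least action needed to leave the basin. Near a minimiser this is the energy barrier $H$. Previously the statement was known for small two-dimensional tori and small balls, with an unspecified exponent.

We also prove that all profiles coalesce on the time scale $e^{H/\varepsilon}$. For every $\varepsilon>0$ the almost sure rate of contraction is a negative Lyapunov exponent, which we compute to first order in $\varepsilon$. In particular, the endpoint rate $2$ cannot be reached in general.

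## 1 Introduction

On $\mathbb T^d=\mathbb R^d/L\mathbb Z^d$, the Allen–Cahn equation $(\partial_t-\Delta)f=-f^3+f$ descends the energy
$$V(f)=\int\Big(\tfrac12|\nabla f|^2-\tfrac12f^2+\tfrac14f^4\Big)\,dz,$$
whose minimisers are $\pm1$. For $d\in\{2,3\}$, a perturbation by space-time white noise $\xi$ requires infinite counterterms:
$$(\partial_t-\Delta)X=-X^3+X+\big(3\varepsilon C^{(1)}-9\varepsilon^2C^{(2)}\big)X+\sqrt{2\varepsilon}\,\xi .\tag{1.1}$$
Here $C^{(2)}=0$ if $d=2$. We ask how fast, and how reliably, solutions driven by the same noise forget their initial conditions.

In one dimension this question goes back to Martinelli, Olivieri and Scoppola [MS88, MOS89]. Tsatsoulis and Weber [TW18, Theorem 3.1] treated (1.1) for $d=2$ and $L<2\pi$. For each $\kappa>0$ they found a small ball around $\pm1$ on which the flow contracts like $e^{-(2-\kappa)t}$, with probability at least $1-e^{-a_0/\varepsilon}$ for some $a_0>0$. In their Remark 3.4 they expected profiles from different wells to contract as well, after the typical transition time.

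Gess and Tsatsoulis [GT20] then proved exponential synchronisation in the mean for $d=2,3$, for all $L$ and $\varepsilon$, uniformly in the initial conditions. Their rate is inherited from the mixing rate and is not identified. For $d=1$ they bounded the top Lyapunov exponent from above at small noise [GT24]. Finite-time Lyapunov exponents for $d=2$ are studied in [BPZ26], and infinite-volume contraction at high temperature for $d=3$ in [DHYZ25].

We prove the following for $d=2,3$ and all $L$.

* Contraction at rate $2-\kappa$ holds on every compact subset of a basin, and we identify the optimal exponent in the probability (Theorem 3.1). In the setting of [TW18], every $a_0<L^2/4$ is admissible and no larger value than $L^2/4$ is.
* All profiles coalesce on the time scale $e^{H/\varepsilon}$, and not earlier (Theorem 3.3). This confirms the expectation of [TW18, Remark 3.4].
* The almost sure rate of contraction is exactly a Lyapunov exponent $\lambda_\varepsilon=-2+c_L\varepsilon+o(\varepsilon)$. The constant $c_L$ is explicit and changes sign with $L$ (Theorem 3.4).

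Our probability and time estimates are sharp on the exponential scale. We do not obtain Eyring–Kramers prefactors.

The division of time into contracting and non-contracting intervals comes from [MOS89, TW18], as does the use of a strong a priori bound on the latter. To reach the optimal exponent we treat two time ranges separately. Up to time $e^{\eta/\varepsilon}$ only boundedly many unit intervals are non-contracting, unless the noise pays the full price of leaving the basin. Afterwards their density is small, outside an event of negligible probability. The maximal ergodic inequality replaces the random walk analysis of [TW18].

Differences of solutions are handled by the exponential transform of [HL15], used for $\Phi^4_3$ in [JP23]; see also [DHYZ25]. Positivity of the resulting linear operators identifies the almost sure rate, in the spirit of [Ro22]. The control arguments follow the Freidlin–Wentzell approach of [FJL82].

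### 1.1 Outline

Section 2 collects the results we quote. Section 3 states the theorems and four auxiliary propositions. Section 4 deduces the main theorem from them, and Sections 5 and 6 prove them. Section 7 treats the coalescence time and the Lyapunov exponent. The Appendix concerns the controlled deterministic equation.

### 1.2 Notation

We write $\mathcal B^\alpha_{r,\infty}$ for Besov spaces on $\mathbb T^d$, $\mathcal C^\alpha$ for the closure of the smooth functions in $\mathcal B^\alpha_{\infty,\infty}$, and $f\circ g$ for the resonant product. The usual product, embedding and heat kernel estimates [BCD11] are used freely.

The state space is $E=\mathcal C^{-3/5}$, with norm $\|\cdot\|$ and open balls $B(x;\delta)$. The spatial mean of $f$ is $\bar f$. We fix $\beta\in(\frac12,1)$ and a small $\gamma\le\frac1{30}$ with $\frac12+2\gamma\le\beta\le1-\gamma$. Constants may change from line to line. They do not depend on $\varepsilon$, except in Section 7.2.

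## 2 Preliminaries

### 2.1 The solution map

Let $\mathscr L=\partial_t-\Delta+1$. For a spatially smooth forcing $\zeta$ and constants $a,b\in\mathbb R$, consider
$$(\partial_t-\Delta)X=-X^3+X+(3a-9b)X+\zeta .\tag{2.1}$$
Let $\mathscr LZ=\zeta$, $Z_2=Z^2-a$, $\mathscr LY_2=Z_2$ and $\mathscr LY_3=Z^3-3aZ$. We call
$$\mathbf Z=\big(Z,\ Z_2,\ Y_2,\ Y_3,\ Y_3\circ Z,\ Y_2\circ Z_2-b,\ |\nabla Y_2|^2-b,\ Y_3\circ Z_2-3bZ\big)$$
a *lift* of $\zeta$. Its components are measured in $C([s,t];\mathcal C^{\alpha_j-\gamma})$, with
$$(\alpha_j)=(-\tfrac12,-1,1,\tfrac12,0,0,0,-\tfrac12),$$
and $Y_3$ is also measured in $C^{1/8}([s,t];\mathcal C^{1/4-\gamma})$. Let $\mathcal X_{[s,t]}$ be the Banach space of such tuples with $\mathscr LY_2=Z_2$. Its norm is $\|\cdot\|_{[s,t]}$, and $\mathcal M_{[s,t]}$ is the closure of the lifts.

We write $X=Z-Y_3+w$ and quote two deterministic results of Mourrat and Weber [MW17], in the version with massive diagrams described after their Theorem 1.1. The size of the torus plays no role in them. They cover $d=2$ if fields are regarded as constant in a third variable.

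* *Local theory* [MW17, Theorem 2.1 and its proof]. On $[0,t]$, the remainder $w$ is obtained from a fixed point problem in a Banach space whose norm dominates $\sup_{s\le t}\big(\|w(s)\|+s^{17/20}\|w(s)\|_{\mathcal C^{1/2+2\gamma}}\big)$. The fixed point map is the heat flow of $w(0)$ plus finitely many multilinear expressions in the unknown and in $\mathbf Z\in\mathcal X_{[0,1]}$. Each of these has norm $O(t^\vartheta)$, for some $\vartheta>0$. If $\mathbf Z$ is a lift, $X$ solves (2.1).
* *A priori bound* [MW17, Theorem 1.1, with Besov embedding]. The solution is global, and $\|X(t)\|\le Ct^{-1/2}(1+\|\mathbf Z\|_{[0,1]})^p$ for $t\le1$, uniformly in $X(0)\in E$.

**Proposition 2.1.** *Let $0<s<T$.*

(a) *The maps from $(x,\mathbf Z)$ to $X\in C([0,T];E)$ and to $w\in C([s,T];\mathcal C^{1/2+2\gamma})$ are Lipschitz on bounded subsets of $E\times\mathcal M_{[0,T]}$.*

(b) *$\|w(t)\|_{\mathcal C^{1/2+2\gamma}}\le C_T(1+\|\mathbf Z\|_{[0,T]})^p$ for $t\in[\frac12,T]$, uniformly in $x\in E$.*

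(c) *Near each point of $E\times\mathcal M_{[0,1]}$, the time-one map $\Phi(x,\mathbf Z)=X(1)$ extends analytically to a neighbourhood in $E\times\mathcal X_{[0,1]}$.*

*The flow property and the comparison principle hold on $\mathcal M$.*

*Proof.* Put $K=1+\|x\|+\|\mathbf Z\|_{[0,T]}$. The fixed point map contracts a ball of radius $CK$ up to a time $t_*=cK^{-p}$. The fixed point is Lipschitz in $(x,\mathbf Z)$, and analytic by the implicit function theorem. By the a priori bound, finitely many restarts reach time $T$. This gives (a) and (c).

For (b), restart shortly before $t$, with $K$ replaced by the a priori bound. The flow property and the comparison principle hold for lifts and pass to the limit. ∎

Now let $\zeta=\sqrt2\,\xi_m$, where $\xi_m$ retains the Fourier modes $|k|\le m$. Take $Z,Y_2,Y_3$ stationary and $a=C^{(1)}_m=\mathbb EZ^2$. Take $b=C_m^{(2)}=\mathbb E[Y_2\circ Z_2]$ if $d=3$, and $b=0$ if $d=2$.

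These lifts converge in every $L^p(\Omega;\mathcal X_{[s,t]})$ to a stationary limit $\boldsymbol\Xi$; see [MWX17], and [JP23] for the seventh component. The $j$-th component lies in the Wiener chaos of order at most $n_j$, where $(n_j)=(1,2,2,3,4,4,4,5)$. Set $\boldsymbol\Xi^\sigma=(\sigma^{n_j}\Xi_j)_j$. Hypercontractivity gives
$$\mathbb P\big(\|\boldsymbol\Xi^{\sqrt\varepsilon}\|_{[s,s+4]}>r\big)\le C\exp\big(-c\,(r^2\wedge r^{2/5})/\varepsilon\big).\tag{2.2}$$

The solution $X(t;x)=\phi_{0,t}(x)$ of (1.1) is the one driven by $\boldsymbol\Xi^{\sqrt\varepsilon}$. For $d=2$ it is the process of [TW18]. As a limit of classical solution maps, $\phi_{s,t}$ depends only on the noise in $[s,t]$. We write $(\mathcal F_t)$ for the filtration of the noise.

### 2.2 Large deviations

For $h\in L^2(\mathbb R\times\mathbb T^d)$ let $\mathcal I(h)=\frac14\|h\|^2_{L^2}$, and let $f^h(\cdot\,;x)$ solve
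$$(\partial_t-\Delta)f=-f^3+f+h,\qquad f(0)=x .$$
This is the solution driven by $\mathbf Z(h)$, the limit of the lifts of the Fourier truncations of $h$ with $a=b=0$. The $j$-th component of $\mathbf Z(h)$ has norm at most $C\|h\|_{L^2}^{n_j}$.

By the large deviation principle for Wiener chaos [HW15, Section 3], $\boldsymbol\Xi^{\sqrt\varepsilon}$ satisfies a large deviation principle with good rate function $\inf\{\mathcal I(h):\mathbf Z(h)=\cdot\,\}$. Proposition 2.1(a) transfers it to the flow. Fix a bounded set $O\subset E$ and $T,\delta>0$, and say that *the flow follows $h$* if
$$\sup_{x\in O,\ t\le T}\|X(t;x)-f^h(t;x)\|<\delta .$$
Then the following hold for small $\varepsilon$.

* **(LD1)** If $A<A'$, then with probability at least $1-e^{-A/\varepsilon}$ the flow follows some $h$ with $\mathcal I(h)\le A'$.
* **(LD2)** If $\mathcal I(h)<A$, then the flow follows $h$ with probability at least $e^{-A/\varepsilon}$.

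### 2.3 The cost of leaving a basin

Let $\mathcal D_\pm=\{x\in E:f^0(t;x)\to\pm1\}$. Let $\mathcal U$ be the set of stationary solutions other than $\pm1$; it contains $0$. Define
$$H=\min_{u\in\mathcal U}V(u)-V(1),\qquad U(x)=\inf\{\mathcal I(h):f^h(T;x)\in\mathcal U\text{ for some }T>0\},$$
and $U(O)=\inf_{x\in O}U(x)$.

**Proposition 2.2.**

(a) *The basins $\mathcal D_\pm$ are open. If $u\in\mathcal U$, $c>0$ and $x\ge u+c$, then $x\in\mathcal D_+$.*

(b) *$U$ is continuous, $\{U>0\}=\mathcal D_+\cup\mathcal D_-$, and $U\le H=U(\pm1)$.*

(c) *$H>0$, and $H=L^d/4$ if $L\le2\pi$.*

*Proof.* See the Appendix. ∎

## 3 Main results and methodology

Throughout, $d\in\{2,3\}$ and $L>0$ are arbitrary.

**Theorem 3.1.** *Let $O$ be a bounded subset of $\mathcal D_+$ or of $\mathcal D_-$, and consider the inequality*
$$\mathbb P\Big(\sup_{x\ne y\in O}\frac{\|X(t;y)-X(t;x)\|_{\mathcal C^\beta}}{\|y-x\|}\le Ce^{-(2-\kappa)t}\ \text{ for all }t\ge1\Big)\ge1-e^{-A/\varepsilon}.\tag{3.1}$$

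(i) *For every $\kappa>0$ and $A<U(O)$ there is $C$ such that (3.1) holds for all small $\varepsilon$.*

(ii) *Let $O$ be open, $\kappa<2$ and $A>U(O)$. Then, for every $C$, (3.1) fails for all small $\varepsilon$.*

(iii) *Let $O$ be a neighbourhood of $\pm1$, $\kappa=0$ and $A>0$. Then, for every $C$, (3.1) fails for all small $\varepsilon$.*

*Proof.* See Section 4. ∎

Proposition 2.2 shows that $U(O)>0$ for compact $O$. It also gives the following.

**Corollary 3.2.** *Let $\kappa\in(0,2)$. For every $A<H$, (3.1) holds on a small ball around $\pm1$, for some $C$ and all small $\varepsilon$. For $A>H$ it holds on no such ball.*

The norm of $E$ is weaker than the one used for initial conditions in [TW18]. So the corollary contains Theorem 3.1 and Corollary 3.2 of that paper.

The next two theorems concern all initial conditions at once. Put
$$\operatorname{diam}(t)=\sup_{x,y\in E}\|X(t;y)-X(t;x)\|_{\mathcal C^\beta}.$$

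**Theorem 3.3.** *For all $\kappa,\eta>0$ there is $c>0$ such that, for small $\varepsilon$, with probability at least $1-e^{-c/\varepsilon}$,*
$$\operatorname{diam}(t)\ge c\ \text{ for }1\le t\le e^{(H-\eta)/\varepsilon},\qquad \operatorname{diam}(t)\le e^{-(2-\kappa)t}\ \text{ for }t\ge e^{(H+\eta)/\varepsilon}.$$

*Proof.* See Section 7.1. ∎

**Theorem 3.4.** *For every $\varepsilon>0$, the top Lyapunov exponent $\lambda_\varepsilon$ of (1.1) lies in $(-\infty,0)$. Almost surely, for all $x\le y$ with $x\neq y$,*
$$\lim_{t\to\infty}\tfrac1t\log\operatorname{diam}(t)=\lim_{t\to\infty}\tfrac1t\log\|X(t;y)-X(t;x)\|_{\mathcal C^\beta}=\lambda_\varepsilon .\tag{3.2}$$
*With $\mu_k=(2\pi|k|/L)^2$, as $\varepsilon\to0$,*
$$\lambda_\varepsilon=-2+\frac{\varepsilon}{L^d}\Big(12\sum_{k\in\mathbb Z^d\setminus\{0\}}\frac1{(\mu_k+1)(\mu_k+2)}-3\Big)+o(\varepsilon).\tag{3.3}$$

*Proof.* See Sections 7.2 and 7.3. ∎

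**Remark 3.5.** The bracket in (3.3) increases with $L$ and vanishes at a single $L_*<\sqrt2\,\pi$. For $L>L_*$ and small $\varepsilon$, contraction at rate $2$ on an open set has probability zero. For $L<L_*$ and small $\varepsilon$ it holds almost surely, with a random constant. The coefficient depends on the finite part of $C^{(1)}$, which we have chosen as in [TW18].

The proofs rest on four propositions. The first two are pathwise. We write $B_\pm=B(\pm1;\delta)$.

**Proposition 3.6.** *Let $\kappa\in(0,1)$. For every small $\delta>0$ there is $\delta'>0$ with the following property. If $\|\mathbf Z\|_{[0,1]}\le\delta'$, then $\Phi(\cdot,\mathbf Z)$ is $e^{-(2-\kappa)}$-Lipschitz on $B(\pm1;2\delta)$ and maps this ball into $B_\pm$, for both signs.*

*Proof.* See Section 5.1. ∎

Let $\mathcal G_n$ be the event that $\phi_{n,n+1}$ satisfies the conclusion of Proposition 3.6. These events are independent. By (2.2), there is $a_0>0$ such that $\mathbb P(\mathcal G_n^c)\le e^{-a_0/\varepsilon}$ for small $\varepsilon$.

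**Proposition 3.7.** *There are $C,p$ such that, with $\ell_n=C(1+\|\mathbf Z\|_{[n-1,n+3]})^p$, the following hold. Let $X,X',X''$ be solutions driven by $\mathbf Z\in\mathcal M$, and let $D=X'-X$.*

(a) *If $s\in[n,n+1]$ and the solutions start no later than $s-\frac12$, then*
$$\|D(t)\|+\|D(t)\|_{\mathcal C^\beta}\le e^{\ell_n}\|D(s)\|\qquad\text{for }t\in[s+\tfrac12,n+3].$$

(b) *If the solutions start no later than $n-\frac12$, then $D(n+1)=\mathsf A_n^{X,X'}D(n)$ for an integral operator whose kernel takes values in $[e^{-\ell_n},e^{\ell_n}]$. The operator $\mathsf A_n^{X,X}$ is the derivative of the time-one map at $X(n)$, and*
$$\|\mathsf A_n^{X,X'}-\mathsf A_n^{X'',X''}\|_{L^1\to L^\infty}\le e^{\ell_n}\sup_{[n,n+1]}\big(\|X-X''\|_{\mathcal C^\beta}+\|X'-X''\|_{\mathcal C^\beta}\big).$$

(c) *If $D(0)\ge0$ and $D(0)\ne0$, then $\min D(t)>0$ for all $t>0$.*

*Proof.* See Section 5.2. ∎

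For $\mathbf Z=\boldsymbol\Xi^{\sqrt\varepsilon}$ the sequence $(\ell_n)$ is stationary and has all moments. By (2.2), for every $A$ there is $R\geq1$ such that
$$\mathbb E\big[\ell_0\mathbf 1_{\{\ell_0>R\}}\big]\le e^{-A/\varepsilon}\qquad\text{for }\varepsilon\le1.\tag{3.4}$$

The other two propositions describe returns to the minimisers.

**Proposition 3.8.** *Let $O\subset E$ be bounded, $0<A<U(O)$ and $\delta>0$. There is $T\in\mathbb N$ such that, for small $\varepsilon$, with probability at least $1-e^{-A/\varepsilon}$ some $j\in\{1,\dots,T\}$ satisfies $\phi_{0,j}(O\cap\mathcal D_\pm)\subset B_\pm$ for both signs.*

*Proof.* See Section 6.1. ∎

**Proposition 3.9.** *Let $\kappa,\delta$ be as in Proposition 3.6, and let $\theta,\eta,A>0$. For small $\varepsilon$ and every $x\in E$, with probability at least $1-e^{-A/\varepsilon}$,*
$$\#\{0\le n<N:\ X(n;x)\notin B_+\cup B_-\text{ or }\mathcal G_n\text{ fails}\}\le\theta N\qquad\text{for all }N\ge e^{\eta/\varepsilon}.$$
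*Moreover, there is $c>0$ such that, for small $\varepsilon$, any invariant law gives $B_+\cup B_-$ mass at least $1-e^{-c/\varepsilon}$.*

*Proof.* See Section 6.2. ∎

## 4 Proof of the main theorem

By symmetry we may assume $O\subset\mathcal D_+$.

*Proof of Theorem 3.1(i).* We may assume $\kappa<1$ and $A>0$. Fix $A'\in(A,U(O))$ and $x_0\in O$. Choose $\delta$ so that Proposition 3.6 holds with $\kappa/2$ in place of $\kappa$, and so that $U(B_+)>A'$. This is possible because $U$ is continuous and $A'<H$. Set
$$\theta=\kappa/6,\qquad\eta=\tfrac12\min\{a_0,A'-A\},\qquad N_0=\lceil e^{\eta/\varepsilon}\rceil .$$

**Step 1 (The good event).** For suitable $R,k,T$, independent of $\varepsilon$, each of the following fails with probability at most $(N_0+2)e^{-A'/\varepsilon}$.

1. $\ell_n\le R$ for $0\le n\le N_0$, and $\sum_{n=1}^N\ell_n\mathbf 1_{\{\ell_n>R\}}\le\theta N$ for all $N\ge1$.
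2. At most $k$ of the events $\mathcal G_1,\dots,\mathcal G_{N_0}$ fail.
3. $\phi_{0,j}(O)\subset B_+$ for some $1\le j\le T$. For each $1\le n\le N_0$ there is $1\le j\le T$ with $\phi_{n,n+j}(B_+)\subset B_+$.
4. The bound of Proposition 3.9 holds for $x_0$, with $\theta/(R+2)$ in place of $\theta$.

For property 1, use (3.4), a union bound, and the maximal ergodic inequality. The latter states that
$$\mathbb P\Big(\sup_N\tfrac1N\textstyle\sum_{n=1}^Ng_n>\theta\Big)\le\mathbb Eg_1/\theta$$
for a stationary sequence $g_n\ge0$. By independence, property 2 fails with probability at most $(N_0e^{-a_0/\varepsilon})^{k+1}$, which is small enough for large $k$. Properties 3 and 4 follow from Propositions 3.8 and 3.9.

For small $\varepsilon$, all four properties therefore hold with probability at least $1-e^{-A/\varepsilon}$. We work on this event.

Let $\Lambda_n$ be the Lipschitz constant of $\phi_{0,n}:O\to E$. Call $n\ge1$ *contracting* if $\mathcal G_n$ holds and $\phi_{0,n}(O)$ lies in one of the balls $B(\pm1;2\delta)$. For such $n$ we have $\Lambda_{n+1}\le e^{-(2-\kappa/2)}\Lambda_n$. For any $n\geq1$, Proposition 3.7(a) gives $\Lambda_{n+1}\le e^{\ell_n}\Lambda_n$. Since $\ell_0\le R$, Proposition 2.1(a) bounds $\Lambda_1$. Hence
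$$\log\Lambda_N\le C-(2-\tfrac\kappa2)N+\sum_{\substack{1\le n<N\\ n\text{ not contracting}}}(\ell_n+2).\tag{4.1}$$

**Step 2 (Times up to $N_0$).** The image of $O$ enters $B_+$ within $T$ steps. Once there, it stays there and $n$ is contracting for as long as $\mathcal G_n$ holds. When $\mathcal G_n$ fails, the image is back in $B_+$ within $T$ steps, by property 3.

By property 2, at most $(k+1)T$ integers $n\le N_0$ are therefore not contracting. Together they contribute at most $(k+1)T(R+2)$ to (4.1).

**Step 3 (Later times).** Let $C_1=C+(k+1)T(R+2)$. We claim that
$$\log\Lambda_N\le C_1-(2-\tfrac\kappa2-2\theta)N\qquad\text{for all }N\ge1.\tag{4.2}$$
For $N\le N_0+1$ this follows from Step 2. Let $N>N_0+1$ and assume (4.2) at all earlier times.

If $\varepsilon$ is small, then $\phi_{0,n}(O)$ has diameter less than $\delta$ for all $N_0<n<N$. Such an $n$ is thus contracting whenever $\mathcal G_n$ holds and $X(n;x_0)\in B_+\cup B_-$. By properties 4 and 1, the remaining $n$ in this range contribute at most
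$$(R+2)\frac{\theta N}{R+2}+\sum_{n=1}^N\ell_n\mathbf 1_{\{\ell_n>R\}}\le2\theta N$$
to (4.1). This proves (4.2).

**Step 4 (Continuous time).** Property 1 gives $\ell_n\le R+\theta n$. For $n\ge1$ and $t\in[n+1,n+2]$, Proposition 3.7(a) bounds the supremum in (3.1) by
$$e^{\ell_n}\Lambda_n\le Ce^{-(2-\kappa/2-3\theta)t}=Ce^{-(2-\kappa)t}.$$
For $t\in[1,2]$, use Proposition 2.1(a) up to time $\frac12$, and then Proposition 3.7(a) with $n=0$ and $s=\frac12$. ∎

*Proof of Theorem 3.1(ii).* Choose $x\in O$ and $h$ with $\mathcal I(h)<A$, such that $f^h(T;x)=u\in\mathcal U$ and $h$ vanishes after time $T$. Let $y=x+s\in O$ for a small constant $s>0$.

By Proposition 3.7(c), $f^h(T;y)\ge u+c$ for some $c>0$. So $f^h(t;y)\to1$ by Proposition 2.2(a), while $f^h(t;x)=u$ for all $t\ge T$. The contraction bound in (3.1) is therefore strictly violated at some fixed time $t$ by every flow that follows $h$ closely enough. Apply (LD2), with an exponent between $\mathcal I(h)$ and $A$. ∎

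*Proof of Theorem 3.1(iii).* Let $g$ be the spatially constant path that moves linearly from $1$ to $1-s$ in unit time, and then rests for a time $T=s^{-3/2}$. Its control $h=\dot g+g^3-g$ satisfies $\mathcal I(h)\le Cs^{1/2}$.

The derivative of $f^h(1+T;\cdot)$ at $1$, in the constant direction, is
$$\exp\int_0^{1+T}(1-3g^2)\,dt\ge e^{-2(1+T)}e^{3s^{-1/2}}.$$
For small $s$ we have $\mathcal I(h)<A$, and the bound with $\kappa=0$ is strictly violated by $x=1$ and a nearby constant $y$. Apply (LD2) as before. ∎

## 5 Pathwise estimates

### 5.1 Proof of Proposition 3.6

We have $\Phi(\pm1,0)=\pm1$ and $\mathrm d_x\Phi(\pm1,0)=e^{\Delta-2}$. This operator has norm at most $e^{-2}$ on $E$. By Proposition 2.1(c) the derivative is continuous, which gives the Lipschitz bound for small $\delta$ and $\delta'$.

For $x\in B(\pm1;2\delta)$ it follows that $\|\Phi(x,\mathbf Z)\mp1\|\le2\delta/e+C\delta'$. This is less than $\delta$ once $\delta'$ is small enough. ∎

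Taking $\mathbf Z=0$, we see that the basins are open, and that compact subsets of $\mathcal D_\pm$ are attracted uniformly to $\pm1$.

### 5.2 Proof of Proposition 3.7

We begin with a linear estimate. The lower bound on the kernel uses a standard chaining argument, as in [Mu91].

**Lemma 5.1.** *Let $W\in C([0,3];\mathcal C^{-\gamma})^d$ and $q\in C([0,3];\mathcal C^{-1/2-\gamma})$ have norms at most $M\ge2$. Let $G_{t,s}$ be the propagator of*
$$\partial_tu=\Delta u+W\cdot\nabla u+qu .$$

(a) *$\|G_{t,s}\|_{E\to\mathcal C^1}\le e^{CM^6}$ for $t-s\ge\frac12$.*

(b) *For $t>s$, the kernel of $G_{t,s}$ is bounded below by a positive constant. For $t-s=1$ it takes values in $[e^{-CM^6},e^{CM^6}]$.*

(c) *If $(W',q')$ obeys the same bounds and lies at distance $\varrho$ from $(W,q)$, then $\|G_{1,0}-G'_{1,0}\|_{L^1\to L^\infty}\le e^{CM^6}\varrho$.*

*Proof.* For every $r\in[1,\infty]$, the operator $u\mapsto W\cdot\nabla u+qu$ maps $\mathcal B^{1+2\gamma}_{r,\infty}$ to $\mathcal B^{-1/2-\gamma}_{r,\infty}$ with norm at most $CM$. For $\nu\in[0,\frac35]$ put
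$$[u]_t=\sup_{s\le t}s^{(1+2\gamma+\nu)/2}\|u(s)\|_{\mathcal B^{1+2\gamma}_{r,\infty}}.$$
Since $\frac14-\frac{3\gamma}2\ge\frac15$, the mild formulation gives, for $t\le1$,
$$[u]_t\le C\|u(0)\|_{\mathcal B^{-\nu}_{r,\infty}}+CMt^{1/5}[u]_t .$$
For $t\le t_*=cM^{-5}$ there is therefore a unique solution, and $[u]_t\le C\|u(0)\|_{\mathcal B^{-\nu}_{r,\infty}}$. Iterating over $O(M^5)$ intervals, with $r=\infty$ and $\nu=\frac35$, proves (a).

Let $u'$ solve the primed equation with $u'(0)=u(0)$, and let $t\le t_*$. The same estimate gives $[u-u']_t\le C\varrho t^{1/5}\|u(0)\|_{\mathcal B^{-\nu}_{r,\infty}}$. Estimating the mild formulation in $L^r$ then gives
$$\|u(t)-u'(t)\|_{L^r}\le C\big(M[u-u']_t+\varrho[u']_t\big)t^{1/5-\nu/2}\le C\varrho\,t^{1/5-\nu/2}\|u(0)\|_{\mathcal B^{-\nu}_{r,\infty}}.$$

Take $\nu=d/6$ and $1/r_i=1-i/6$ for $0\le i\le6$, so that $L^{r_{i-1}}\subset\mathcal B^{-\nu}_{r_i,\infty}$. Over a time $t\le t_*$, the difference $G-G'$ maps $L^{r_{i-1}}$ to $L^{r_i}$ with norm at most $C\varrho t^{1/5-d/12}$. Comparison with the heat semigroup shows that $G$ and $G'$ themselves have norm at most $Ct^{-d/12}$. Splitting a time interval into six equal parts and telescoping, we obtain
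$$\|G_{s+t,s}-G'_{s+t,s}\|_{L^1\to L^\infty}\le C\varrho\,t^{1/5-d/2},\qquad t\le t_*.\tag{5.1}$$

The kernel is nonnegative. Indeed, this holds for smooth coefficients by the maximum principle, and in general by (5.1). Now take for $G'$ the heat semigroup and decrease $c$. Then (5.1) shows that the kernel of $G_{s+t,s}$ is at most $Ct^{-d/2}$ everywhere, and at least $c_1t^{-d/2}$ when $|z-z'|\le\sqrt t$.

Split an interval of length $\tau\le3$ into $k$ steps of length $t\le t_*\wedge L^2$, with $k\sqrt t\ge3\operatorname{diam}\mathbb T^d$. Any two points are joined by a chain of $k$ steps of size at most $\sqrt t/3$. Restrict the intermediate integrations to balls of radius $\sqrt t/3$ around the points of the chain. This bounds the kernel below by $c_2^k$.

For $\tau=1$ we can take $k\le CM^5$. The upper bound in (b) follows by composing the $k$ steps, and (c) follows by telescoping (5.1) over them. ∎

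*Proof of Proposition 3.7.* Suppose first that $\mathbf Z$ is a lift. Write $X=Z+v$ and $X'=Z+v'$, so that $v=w-Y_3$ and $v'=w'-Y_3$. By (2.1),
$$(\partial_t-\Delta)D=(1-3Z_2-9b-Q)D,\qquad Q=3Z(v+v')+v^2+vv'+v'^2 .$$
Let $\Theta=3Y_2$, which satisfies $(\partial_t-\Delta)\Theta=3Z_2-\Theta$. Then $u=e^\Theta D$ solves the equation of Lemma 5.1 with
$$W=-2\nabla\Theta,\qquad q=1-\Theta+9\big(|\nabla Y_2|^2-b\big)-Q .$$

The product $ZY_3$ is the sum of two paraproducts and a component of $\mathbf Z$. The product $Zw$ is well defined because $w\in\mathcal C^{1/2+2\gamma}$. So $(W,q)$ is a continuous function of $(\mathbf Z,w,w')$, bounded by a polynomial in their norms. By Proposition 2.1(a) and (5.1), the identity
$$D(t)=e^{-\Theta(t)}G_{t,s}\,e^{\Theta(s)}D(s)$$
extends to all $\mathbf Z\in\mathcal M$, for any $s$ later than the starting time.

Half a time unit after the start, Proposition 2.1(b) bounds $M$ by a polynomial in $\|\mathbf Z\|_{[n-1,n+3]}$. Multiplication by $e^{\pm\Theta}$ has norm at most $Ce^{C\|\Theta\|_{\mathcal C^{1-\gamma}}}$ on $E$ and on $\mathcal C^\beta$. Lemma 5.1 now gives (a) and the bounds in (b). For the last bound in (b), note that $v-v''=X-X''$.

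For lifts, $\mathsf A_n^{X,X}$ solves the linearised equation and is therefore the derivative of the flow. This passes to the limit by Proposition 2.1(c).

For (c), the comparison principle gives $D\ge0$, and continuity gives $D(s)\ne0$ for small $s>0$. Apply Lemma 5.1(b). ∎

## 6 Return time estimates

### 6.1 Proof of Proposition 3.8

Fix $A'\in(A,U(O))$. Let $\mathcal K_\pm$ be the closure of
$$\{f^h(t;x):\ t\ge1,\ x\in O\cap\mathcal D_\pm,\ \mathcal I(h)\le A'\}.$$
By Proposition 2.1(b), applied on $[t-1,t]$, this set is bounded in $\mathcal C^{-1/2-\gamma}$. So $\mathcal K_\pm$ is compact in $E$.

Concatenating controls gives $U(f^h(t;x))\ge U(O)-A'>0$ for all $t\ge0$. By Proposition 2.2(b), these continuous paths never leave $\mathcal D_+\cup\mathcal D_-$, so each stays in the basin where it starts. The same lower bound on $U$ holds on the closures. Hence $\mathcal K_\pm\subset\mathcal D_\pm$.

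Choose $T_1\in\mathbb N$ with $f^0(T_1;\mathcal K_\pm)\subset B(\pm1;\delta/4)$. By Proposition 2.1(a) there is $\theta>0$ such that $f^h(T_1;\mathcal K_\pm)\subset B(\pm1;\delta/2)$ whenever $\mathcal I(h)\le\theta$.

If $\mathcal I(h)\le A'$, then $h$ costs at most $\theta$ on one of the first $\lceil A'/\theta\rceil$ intervals $[1+iT_1,1+(i+1)T_1]$. At the end of that interval, the controlled image of $O\cap\mathcal D_\pm$ lies in $B(\pm1;\delta/2)$ for both signs. Apply (LD1) with $T=1+\lceil A'/\theta\rceil T_1$ and tolerance $\delta/2$. ∎

### 6.2 Proof of Proposition 3.9

**Lemma 6.1.** *Let $\delta,\nu>0$. There is $T\in\mathbb N$ such that, for small $\varepsilon$,*

(a) *$\inf_{x\in E}\mathbb P\big(X(T;x)\in B_+\cup B_-\big)\ge2e^{-\nu/\varepsilon}$;*

(b) *$\mathbb P\big(\phi_{0,T}(E)\subset B_+\big)\ge e^{-(H+\nu)/\varepsilon}$.*

*Proof.* By Proposition 2.1(b) and (2.2), there is a compact set $\mathcal K$ with $\mathbb P(\phi_{0,1}(E)\subset\mathcal K)\ge\frac12$ for all $\varepsilon\le1$. By independence of the increments, it suffices to treat initial conditions in $\mathcal K$.

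(a) Every $x$ can be steered into a basin by a control of compact support and cost less than $\nu/2$. If $x$ lies in a basin, no control is needed. Otherwise $U(x)=0$, so we can cheaply reach some $u\in\mathcal U$. By Lemma A.1 we can then cheaply join the free orbit of $u+s$, which lies in $\mathcal D_+$.

By Proposition 3.6, the same control brings a whole neighbourhood of $x$ into $B(\pm1;\delta/2)$ at all large integer times. Cover $\mathcal K$ by finitely many such neighbourhoods and apply (LD2).

(b) Comparison with constant solutions gives $|f^0(1;x)|\le(1-e^{-2})^{-1/2}<\frac32$ for all $x\in E$. Since $U(-2)\le H$, a compactly supported control $h$ of cost less than $H+\nu/2$ steers the constant $-2$ to $\mathcal U$.

By Propositions 3.7(c) and 2.2(a), both $f^h(t;-\frac32)$ and $f^h(t;\frac32)$ converge to $1$. The convergence is uniform in space, by Proposition 2.1(a). So, after a delay of one time unit, $h$ brings all of $\mathcal K$ into $B(1;\delta/2)$ at all large times, by comparison. Apply (LD2). ∎

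*Proof of Proposition 3.9.* Let $\nu=\frac14\min\{a_0,\eta\}$ and $r=e^{-\nu/\varepsilon}$. Take $T$ from Lemma 6.1. For small $\varepsilon$ we have $Te^{-a_0/\varepsilon}\le r^2$.

For $j\ge1$, put $\chi_j=0$ if $X(jT;x)\in B_+\cup B_-$ and $\mathcal G_n$ holds for all $(j-1)T\le n<jT$. Otherwise put $\chi_j=1$. Lemma 6.1(a) and Proposition 3.6 give
$$\mathbb P(\chi_{j+1}=0\mid\mathcal F_{jT})\ge r,\qquad \mathbb P(\chi_{j+1}=1\mid\mathcal F_{jT})\le r^2\ \text{ on }\{\chi_j=0\}.$$

Let $M_j=(1+\chi_j)\exp\big(\frac r4\sum_{i\le j}\chi_i\big)$. On $\{\chi_j=1\}$, the conditional mean of $M_{j+1}/M_j$ is at most $\frac r2+(1-r)e^{r/4}\le1$. On $\{\chi_j=0\}$ it is at most $1+3r^2$. Hence $\mathbb EM_m\le3e^{3r^2m}$, and for small $\varepsilon$
$$\mathbb P\Big(\sum_{i\le m}\chi_i>\frac{\theta m}4\Big)\le3e^{-\theta rm/32}.$$
Since $\nu<\eta$, the sum of these bounds over $m\ge e^{\eta/\varepsilon}/T$ is at most $e^{-A/\varepsilon}$ for small $\varepsilon$.

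If $\chi_j=\chi_{j+1}=0$, then no $n\in[jT,(j+1)T)$ is counted in the proposition. With $m=\lceil N/T\rceil$, the count is thus at most
$$T\Big(1+2\sum_{i\le m}\chi_i\Big)\le T+\tfrac\theta2(N+T)\le\theta N .$$

Finally, let $\pi$ be the mass that an invariant law gives to the complement of $B_+\cup B_-$. Running the process for a time $T$ gives $\pi\le r^2+(1-r)\pi$. Hence $\pi\le r$. ∎

## 7 Applications to synchronisation

### 7.1 The coalescence time

*Proof of Theorem 3.3.* We may assume $\eta<H$. Choose $\delta<\|1\|/2$ with $U(B_\pm)>H-\eta/4$.

For the upper bound, apply Lemma 6.1(b) with $\nu=\eta/4$ on consecutive intervals of length $T$. Let $\tau$ be the end of the first interval whose flow maps $E$ into $B_+$. By independence, $\tau\le e^{(H+\eta/2)/\varepsilon}$ outside an event of doubly exponentially small probability.

The flow after the stopping time $\tau$ is a copy of the original one. Theorem 3.1(i), applied to $B_+$, gives
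$$\operatorname{diam}(t)\le Ce^{-(2-\kappa/2)(t-\tau)}\qquad\text{for }t\ge\tau+1,$$
with probability at least $1-e^{-H/(2\varepsilon)}$. For $t\ge e^{(H+\eta)/\varepsilon}$ and small $\varepsilon$, the right-hand side is at most $e^{-(2-\kappa)t}$.

For the lower bound, take $T$ from Proposition 3.8 with $O=B_+\cup B_-$ and $A=H-\eta/4$, and take $R$ from (3.4). By a union bound, with probability at least $1-e^{-\eta/(2\varepsilon)}$ the following holds for all $0\le n\le e^{(H-\eta)/\varepsilon}+T+2$. We have $\ell_n\le R$, and some $1\le j\le T$ satisfies $\phi_{n,n+j}(B_\pm)\subset B_\pm$ for both signs.

Let $D=X(\cdot\,;1)-X(\cdot\,;-1)$ and $1\le t\le e^{(H-\eta)/\varepsilon}$. On this event there is an integer $m\in[t+1,t+1+T]$ with $X(m;\pm1)\in B_\pm$. By Proposition 3.7(a),
$$\|1\|\le\|D(m)\|\le e^{R(T+2)}\|D(t)\|.\qquad ∎$$

### 7.2 The almost sure rate

Fix $\varepsilon>0$. We use the synchronisation theorem of Gess and Tsatsoulis [GT20, Theorem 1.1 and Corollary 1.2], which holds for every noise strength and torus size. It gives
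$$\mathbb E\sup_{x,y\in E}\|X(t;y)-X(t;x)\|\le Ce^{-ct}\qquad\text{for }t\ge2,\tag{7.1}$$
and a stationary solution $X^*(t)=\lim_{s\to-\infty}\phi_{s,t}(0)$.

Let $\mathsf A_n=\mathsf A_n^{X^*,X^*}$ be the derivative of the flow along $X^*$. This sequence is stationary and ergodic. By Kingman's theorem and Proposition 3.7(b), the top Lyapunov exponent
$$\lambda_\varepsilon=\lim_{n\to\infty}\tfrac1n\log\|\mathsf A_{n-1}\cdots\mathsf A_0\|_{L^\infty\to L^\infty}$$
exists almost surely, and is deterministic and finite. Also $\ell_n=o(n)$ almost surely.

*Proof of (3.2).* Fix $m\ge0$. The kernel of $\mathsf A_{n-1}\cdots\mathsf A_m$ is within a factor $e^{\ell_{n-1}+\ell_m}$ of $\int\mathsf A_{n-2}\cdots\mathsf A_{m+1}1$. The function $\mathsf A_m\cdots\mathsf A_01$ lies between two positive constants. So this integral is within a factor $C(\omega)e^{\ell_{n-1}}$ of $\|\mathsf A_{n-1}\cdots\mathsf A_01\|_{L^\infty}$. Consequently,
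$$\text{the kernel of }\mathsf A_{n-1}\cdots\mathsf A_m\text{ equals }e^{\lambda_\varepsilon n+o(n)},\text{ uniformly in both variables.}\tag{7.2}$$

By (7.1), the Borel–Cantelli lemma and Proposition 3.7(a), almost surely for all large $n$,
$$\sup_{x\in E}\sup_{t\in[n,n+1]}\|X(t;x)-X^*(t)\|_{\mathcal C^\beta}\le e^{-cn/2}.$$
Proposition 3.7(b) then gives a random $m\ge1$ with the following property. For all $n\ge m$ and all solutions $X,X'$ started at time $0$, the ratio of the kernels of $\mathsf A_n^{X,X'}$ and $\mathsf A_n$ differs from $1$ by at most $e^{-cn/4}$. These errors are summable. So (7.2) holds for $\mathsf A^{X,X'}_{n-1}\cdots\mathsf A_m^{X,X'}$, uniformly in $X$ and $X'$.

Apply this product to $D(m)=X'(m)-X(m)$. By Proposition 2.1(b), $D(m)$ is bounded uniformly in the initial conditions. This gives the upper bound in (3.2) at integer times. For distinct ordered initial conditions, $\min D(m)>0$ by Proposition 3.7(c), which gives the lower bound.

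Proposition 3.7(a) extends both bounds to real times and to the norm of $\mathcal C^\beta$. Finally, the exponential decay obtained above forces $\lambda_\varepsilon<0$. ∎

### 7.3 Expansion of the Lyapunov exponent

*Proof of (3.3).* Put
$$u_n=\mathsf A_{n-1}\cdots\mathsf A_01,\qquad y_n=u_n/\bar u_n,\qquad \Gamma_n=\log(\bar u_{n+1}/\bar u_n).$$
Proposition 3.7(b) gives $|\Gamma_n|\le\ell_n+C$ and $0<y_n\le e^{2\ell_{n-1}}$ for $n\ge1$. By (7.2) and uniform integrability, $\lambda_\varepsilon$ is the Cesàro limit of $\mathbb E\Gamma_n$.

**Step 1 (An analytic recursion).** Extend $\Phi$ holomorphically near $(1,0)$, using Proposition 2.1(c). For $\bar y=1$ define
$$g(x,y,\mathbf Z)=\log\overline{\mathrm d_x\Phi(x,\mathbf Z)y},\qquad F(x,y,\mathbf Z)=\big(\Phi(x,\mathbf Z),\ e^{-g}\,\mathrm d_x\Phi(x,\mathbf Z)y\big),$$
where the bar still denotes the spatial mean. Wherever these maps are defined, $F$ sends $(X^*(n),y_n)$ to $(X^*(n+1),y_{n+1})$, and $g$ returns $\Gamma_n$.

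At $(x,\mathbf Z)=(1,0)$ we have $g=-2$ and $F=(1,e^\Delta y)$. The heat kernel at time $1$ is bounded below, so $e^\Delta$ strictly contracts the mean-zero elements of $E$.

Let $R$ be the value of $\ell_n$ when the norm of the diagrams equals $1$. Choose $K$ so that $0\le y\le e^{2R}$ implies $\|y-1\|\le K$. Take $\delta$, and then $\delta'$, small. For complex $\mathbf Z$ with $\|\mathbf Z\|_{[0,1]}\le\delta'$, the map $F(\cdot,\cdot,\mathbf Z)$ then preserves the complex set
$$\{(x,y):\ \|x-1\|\le\delta,\ \bar y=1,\ \|y-1\|\le K\}.$$
Its first component does not depend on $y$. It is therefore a strict contraction of this set for a norm $\|x\|+\varsigma\|y\|$ with $\varsigma$ small. On the same set, $g$ is bounded and Lipschitz.

Start from $(1,1)$ and apply $F$ with the diagrams $\boldsymbol\Xi^\sigma$ on $[0,1],\dots,[N-1,N]$. Then evaluate $g$ with the diagrams on $[N,N+1]$, and call the result $g_N(\sigma)$.

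Let $K_N=1+\max_{0\le n\le N}\|\boldsymbol\Xi\|_{[n,n+1]}$. The function $g_N$ is holomorphic on $|\sigma|<\delta'/K_N$, and bounded there uniformly in $N$. For $|\sigma|\le\delta'/(2K_N)$, Cauchy's estimates give
$$g_N(\sigma)=-2+\sigma g_N^{(1)}+\sigma^2g_N^{(2)}+O(|\sigma|^3K_N^3),\qquad|g_N^{(k)}|\le CK_N^k .\tag{7.3}$$

**Step 2 (The coefficients).** The $g_N^{(k)}$ are continuous polynomials in the diagrams. We may therefore compute them with the noise $\xi_m$ and then let $m\to\infty$. With this noise,
$$g_N=\int_N^{N+1}\overline{Py}\,dt,\qquad\partial_ty=\Delta y+Py-\overline{Py}\,y,$$
where $P=1-3X^2+3\sigma^2C^{(1)}_m-9\sigma^4C_m^{(2)}$ and $X(0)=y(0)=1$.

Write $X=1+\sigma\varphi+\sigma^2\psi+\dots$ and $y=1+\sigma\upsilon+\dots$. With zero initial data,
$$(\partial_t-\Delta+2)\varphi=\sqrt2\,\xi_m,\qquad(\partial_t-\Delta+2)\psi=-3(\varphi^2-C_m^{(1)}),\qquad(\partial_t-\Delta)\upsilon=-6(\varphi-\bar\varphi).$$
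Consequently
$$g_N^{(1)}=-6\int_N^{N+1}\bar\varphi\,dt,\qquad g_N^{(2)}=-\int_N^{N+1}\overline{6\psi+3(\varphi^2-C_m^{(1)})+6\varphi\upsilon}\,dt .$$
In particular, $g_N^{(1)}$ is centred and depends only on the noise after time $0$.

The $k$-th mode of $\varphi$ is an Ornstein–Uhlenbeck process with stationary covariance $e^{-(\mu_k+2)|t|}/(\mu_k+2)$. Also $C_m^{(1)}=L^{-d}\sum_{|k|\le m}(\mu_k+1)^{-1}$. Put
$$S=L^{-d}\sum_{k\ne0}\frac1{(\mu_k+1)(\mu_k+2)},\qquad S_0=S+\frac1{2L^d}.$$
Let $m\to\infty$ and then $t\to\infty$. By dominated convergence,
$$\mathbb E(\varphi^2-C^{(1)}_m)\to-S_0,\qquad\mathbb E\psi\to\tfrac32S_0,\qquad\mathbb E[\varphi\upsilon]\to-\frac6{L^d}\sum_{k\ne0}\frac1{(\mu_k+2)(2\mu_k+2)}=-3S .$$
Hence, as $N\to\infty$,
$$\mathbb Eg_N^{(2)}\to-9S_0+3S_0+18S=12S-3L^{-d}.\tag{7.4}$$

**Step 3 (Comparison with the stationary solution).** Let $\sigma=\sqrt\varepsilon$ and $N=\lceil(\log\varepsilon)^2\rceil$. Fix $n\ge1$, and build $g_N$ and $K_N$ from the diagrams shifted by $n$. Set $s=\pm1$ if $X^*(n)\in B_\pm$, and $s=0$ otherwise. Consider the event
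$$\{s\ne0,\quad\ell_{n-1}\le R,\quad\sigma K_N\le\delta'/2\}.$$
We have $\mathbb EK_N^p\le C_pN$ for every $p$. Together with Proposition 3.9 and (2.2), this shows that the complement of the event has probability $O(\varepsilon^{10})$.

The process $-X^*$ is driven by $\boldsymbol\Xi^{-\sigma}$ and has the same linearisation as $X^*$. On the event, the contraction in Step 1 therefore gives
$$\Gamma_{n+N}=g_N(s\sigma)+O(e^{-cN}).$$
Since $s$ is $\mathcal F_n$-measurable, $\mathbb E[s\,g_N^{(1)}]=0$. We use (7.3) on the event and the Cauchy–Schwarz inequality on its complement, and obtain
$$\mathbb E\Gamma_{n+N}=-2+\varepsilon\,\mathbb Eg_N^{(2)}+O(\varepsilon^{3/2}N),$$
uniformly in $n$. Taking the Cesàro limit and using (7.4) proves (3.3). ∎

## Appendix A

The arguments here use only Proposition 2.1, Section 5.1, and classical facts about the deterministic equation.

**Lemma A.1.** *Let $x,x'$ and $h$ range over bounded subsets of $E$ and $L^2$. There is a control $h'$, equal to $h$ outside $[1,2]$, with $\|h'-h\|_{L^2}\le C\|x'-x\|$ and $f^{h'}(t;x')=f^h(t;x)$ for $t\ge2$.*

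*Proof.* Let $f=f^h(\cdot\,;x)$ and $D=f^h(\cdot\,;x')-f$. Let $\chi$ be a smooth function of time, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. Then $f+\chi D$ is the path from $x'$ with control
$$h'=h+\dot\chi D+3(\chi^2-\chi)fD^2+(\chi^3-\chi)D^3 .$$
On $[1,2]$, Proposition 2.1(a) gives $\|D\|_{L^\infty}\le C\|x'-x\|$. Moreover, $f=Z-Y_3+w$ is bounded in $L^2$ there, because $\|Z(t)\|_{L^2}\le\|h\|_{L^2}$. ∎

*Proof of Proposition 2.2.* (a) Openness was shown in Section 5.1. We use the classical instability argument of [CH78, Ma79].

Let $u\in\mathcal U$. The lowest eigenvalue of $-\Delta+3u^2-1$ is negative. For $u=0$ it equals $-1$. For nonconstant $u$, some $\partial_iu$ is a sign-changing eigenfunction with eigenvalue $0$.

Let $\psi>0$ be the ground state. For small $s>0$, the function $u+s\psi$ is a strict subsolution and $u-s\psi$ is a strict supersolution. The orbit of $u+s\psi$ thus increases to a stationary solution $u'>u+s\psi$. If $u'$ were in $\mathcal U$, a supersolution $u'-s'\psi'$ with small $s'$ would lie above the whole orbit, which is impossible.

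Stationary solutions take values in $[-1,1]$, so $u'=1$. If $x\ge u+c$, the orbit of $x$ lies above such an orbit. From time $1$ on it also lies below a spatially constant solution tending to $1$. Hence $x\in\mathcal D_+$.

(c) The stationary solutions form a compact subset of $C^2$, in which $\pm1$ are isolated. So the minimum defining $H$ is attained. It is positive because $\pm1$ are the only global minimisers of $V$.

Testing the stationary equation with $u-\bar u$ gives
$$\|\nabla u\|_{L^2}^2+\int(u^3-\bar u^3)(u-\bar u)=\|u-\bar u\|_{L^2}^2 .$$
For $L\le2\pi$, Poincaré's inequality forces $u$ to be constant. Then $\mathcal U=\{0\}$ and $H=L^d/4$.

(b) Joining the stationary path $0$ by Lemma A.1 shows that $U$ is bounded on bounded sets. A path can rest in $\mathcal U$ at no cost, so we may take $T\ge2$ in the definition of $U$. Lemma A.1 then shows that $\sqrt U$ is locally Lipschitz.

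Free orbits are precompact, and their limit points are stationary because $V$ is a strict Lyapunov function. If $x\notin\mathcal D_+\cup\mathcal D_-$, these limit points lie in $\mathcal U$. Since $U(x)\le U(f^0(t;x))$ for all $t$, continuity gives $U(x)=0$.

For a path $f$ from $1$ with control $h=\partial_tf+\nabla V(f)$,
$$\mathcal I(h)\ge\int_0^T\langle\partial_tf,\nabla V(f)\rangle\,dt=V(f(T))-V(1).$$
Hence $U(1)\ge H$.

Conversely, let $u\in\mathcal U$ attain $H$, and let $y=u+s\psi$ as in (a). The time reversal of the free orbit of $y$ on $[0,T]$ costs $V(y)-V(f^0(T;y))$. Therefore
$$U(f^0(T;y))\le V(y)-V(1)+U(y).$$
Letting $T\to\infty$ and then $s\to0$ gives $U(1)\le H$. By symmetry, $U(\pm1)=H$.

Finally, let $x\in\mathcal D_\pm$. Then $U(x)\le\lim_{t\to\infty}U(f^0(t;x))=H$. There are also $T,\theta>0$ such that $U(f^h(T;x))>H/2$ whenever $\mathcal I(h)\le\theta$. Hence $U(x)\ge\min\{\theta,H/2\}>0$. ∎
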